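# A short proof of the Elliott–Li classification of smooth noncommutative tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott and Li proved that generic smooth noncommutative tori are Morita equivalent if and only if their matrices lie in the same $\mathrm{SO}(n,n|\mathbb Z)$-orbit. We give an elementary, self-contained proof of their full theorem. The translations of the torus that are inner automorphisms, together with the monomials implementing them, form a lattice of rank $2n$. Parallel transport in an equivalence bimodule gives an isometry between the two lattices, and this isometry is the required matrix.

## 1. The theorem

Let $n\ge2$, let $\mathcal T_n$ be the space of real skew-symmetric $n\times n$ matrices, and write $e(t)=e^{2\pi it}$. For $\theta\in\mathcal T_n$, the smooth noncommutative torus $A_\theta$ (written $A_\theta^\infty$ in [EL]) consists of the series $a=\sum_{x\in\mathbb Z^n}a_xU_x$ for which all the norms
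$$\|a\|_s=\sum_x|a_x|(1+|x|)^s,\qquad s\ge0,$$
are finite. The product is given by $U_xU_y=e(x\cdot\theta y/2)\,U_{x+y}$, and the norms are submultiplicative. Each $X\in\mathbb R^n$ defines an automorphism and a derivation:
$$\alpha_X(U_x)=e(X\cdot x)U_x,\qquad \delta_X(U_x)=2\pi i\,(X\cdot x)U_x .$$
For the standard basis vectors $e_j$ we write $U_j=U_{e_j}$ and $\delta_j=\delta_{e_j}$.

As in [EL, Notation 4.1], let $\mathcal T_n'$ be the set of $\theta$ such that every derivation of $A_\theta$ is the sum of an inner derivation and a combination $\sum z_j\delta_j$ with central $z_j$.

Give $\mathbb R^n\oplus\mathbb R^n$ the bilinear form
$$\langle(m,x),(m',x')\rangle=m\cdot x'+m'\cdot x .$$
Its integral isometries form $\mathrm O(n,n|\mathbb Z)$, and those of determinant $1$ form $\mathrm{SO}(n,n|\mathbb Z)$. For such a matrix $g$, in block form, put
$$g\theta=(g_{11}\theta+g_{12})(g_{21}\theta+g_{22})^{-1}$$
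whenever the inverse exists. In terms of the graphs $\Gamma_\theta=\{(\theta x,x):x\in\mathbb R^n\}$, the equation $\theta'=g\theta$ says exactly that $\Gamma_{\theta'}=g\Gamma_\theta$.

Morita equivalence always means algebraic Morita equivalence of unital $\mathbb C$-algebras. No continuity or compatibility with involutions is assumed.

**Theorem** (Elliott–Li [EL, Theorem 1.1]). *Let $\theta,\theta'\in\mathcal T_n$.*

1. *If $A_\theta$ and $A_{\theta'}$ are Morita equivalent and $\theta\in\mathcal T_n'$, then $\theta'\in\mathcal T_n'$.*
2. *If $\theta,\theta'\in\mathcal T'_n$, then $A_\theta$ and $A_{\theta'}$ are Morita equivalent if and only if $\theta'=g\theta$ for some $g\in\mathrm{SO}(n,n|\mathbb Z)$.*

### Previous work

The case $n=2$ goes back to Rieffel [R]. The "if" half of part 2 was proved by Rieffel and Schwarz [RS] for a dense set of matrices, and by Li [L] for all matrices. Tang and Weinstein [TW] gave another approach. Schwarz [S] proved the "only if" half for the stronger relation of complete Morita equivalence.

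Elliott and Li quote [L] for the "if" half and prove the remaining assertions. I know of no later simplification of their proof. It uses:

- automatic continuity theorems, and the decomposition of derivations in [BEJ];
- a reduction to simple tori, through a normal form from [EL2], Li's theorem, and the ideal theory of the C\*-completion;
- an extension of Schwarz's argument, based on Elliott's computation of K-theory and the Chern character [E], Bott periodicity, and the spin representation.

### What is new

The proof of part 1 and of the "only if" half in Sections 2–4 uses none of these tools. Its analytic inputs are a linear differential equation in a Banach algebra and two elementary facts about smooth functions on a torus. Simple and non-simple tori are treated together.

The main new step is to construct $g$ directly, as a map between the lattices
$$\Lambda_\theta=\{(X,x)\in\mathbb R^n\times\mathbb Z^n:\ \alpha_X=\operatorname{Ad}U_x\}$$
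and $\Lambda_{\theta'}$. Its integrality, for which K-theory was previously needed, then holds by construction.

Sections 2–4 replace the whole proof in [EL]. So that no half of the theorem rests on a citation, Section 5 also gives a short proof of Li's theorem. The appendix, which the proof does not use, recovers the Diophantine description of $\mathcal T'_n$.

Several ideas are borrowed. Connections compatible with both module structures come from [S] and [EL]. Treating outer derivations as a module over the centre is a suggestion of Nest recorded in [EL]. The role of $\Lambda_\theta$ is modelled on that of $X\times\widehat X$ in Orlov's theorem on abelian varieties [O]; the analogy between the two subjects is noted in [So]. Section 5 follows the strategy of [TW], with an induction that reduces the analysis to one explicit idempotent of Rieffel's type.

## 2. Preliminaries

**The lattice.** From $U_xU_y=e(x\cdot\theta y)U_yU_x$ we get $\operatorname{Ad}U_x=\alpha_{-\theta x}$. Hence
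$$\Lambda_\theta=\{(X,x)\in\mathbb R^n\times\mathbb Z^n: X+\theta x\in\mathbb Z^n\}=S_\theta\mathbb Z^{2n},\qquad S_\theta(m,x)=(m-\theta x,x).$$
The map $S_\theta$ is an isometry of determinant $1$, and $S_\theta\Gamma_\theta=0\oplus\mathbb R^n$.

**The centre.** An element of $A_\theta$ commutes with all $U_y$ exactly when it is supported on
$$H=\{x\in\mathbb Z^n:\theta x\in\mathbb Z^n\}.$$
These elements form the centre $Z$. Let $P:A_\theta\to Z$ delete the terms outside $H$. The map $P$ is $Z$-linear, and
$$P(U_y^{-1}aU_y)=P(a). \tag{1}$$

A basis of $H$ identifies $Z$ with $C^\infty(\mathbb T^r)$, where $r=\operatorname{rank}H$ and $\mathbb T^0$ is a point. We use two standard facts.

- **(Z1)** The unital homomorphisms $Z\to\mathbb C$ are the point evaluations. Hence the pointwise exponential $h\mapsto e(h)$ is determined by the algebra structure, and is preserved by any isomorphism between two such centres.
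- **(Z2)** Every invertible element of $Z$ has the form $e(h)U_x$ with $h\in Z$ and $x\in H$. Indeed, divide by a character to remove the winding numbers, and take a logarithm.

**The bimodule.** In Sections 3 and 4, the algebras $A=A_\theta$ and $B=A_{\theta'}$ are Morita equivalent. We write $V_y,\delta_j',P'$ for the analogues in $B$ of $U_y,\delta_j,P$.

Morita equivalence gives a $B$-$A$-bimodule $E$ that is faithful, finitely generated and projective on each side, and on which the two actions are each other's commutants [AF, §22]. Write $E=pA^d$ with an idempotent $p\in M_d(A)$. Regard $B$ as an algebra of operators on $E$, and let $R_a$ denote right multiplication by $a\in A$. The intersection $B\cap R_A$ is the centre of both algebras, and we call it $Z$. By (Z1), the notation $e(h)$ for $h\in Z$ is unambiguous.

## 3. Proof of part 1

Let $\operatorname{Out}(A)$ be the $Z$-module of derivations of $A$ modulo inner derivations. We first recall why it is Morita invariant.

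Let $\mathcal N$ be the space of linear operators $\nabla$ on $E$ with $[\nabla,R_A]\subset R_A$. By the Jacobi identity, this condition is equivalent to $[\nabla,B]\subset B$. Each $\nabla\in\mathcal N$ induces a derivation $\delta$ of $A$, by $[\nabla,R_a]=R_{\delta(a)}$. Every derivation $\delta$ arises in this way, from $\nabla=p\circ\delta$. The induced derivation is zero exactly when $\nabla\in B$, and inner exactly when $\nabla\in B+R_A$. The same holds with the two sides exchanged, so as $Z$-modules
$$\operatorname{Out}(A)\cong\mathcal N/(B+R_A)\cong\operatorname{Out}(B).$$

Now define a $Z$-linear map
$$\pi_A:\operatorname{Out}(A)\to Z^n,\qquad \pi_A(\delta)=\frac1{2\pi i}\Big(P\big(U_j^{-1}\delta(U_j)\big)\Big)_{j=1}^n .$$
It is well defined by (1), and it sends $\sum z_j\delta_j$ to $(z_j)$. So $\pi_A$ is always surjective, and it is bijective exactly when $\theta\in\mathcal T_n'$. The same applies to $B$.

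If $\theta\in\mathcal T_n'$, the composite
$$Z^n\xrightarrow{\ \pi_A^{-1}\ }\operatorname{Out}(A)\cong\operatorname{Out}(B)\xrightarrow{\ \pi_B\ }Z^n$$
is surjective. It therefore has a right inverse, so its determinant is a unit and it is bijective. Hence $\pi_B$ is bijective and $\theta'\in\mathcal T_n'$. ∎

## 4. Morita equivalence implies the same orbit

Assume $\theta'\in\mathcal T'_n$. On $Z$, the maps $\alpha_X$, $\delta_X$ and the constant term $\tau(a)=a_0$ are always those of $A$. Note that $\tau\alpha_X=\tau$ and $\tau\delta_X=0$.

### Step 1. A connection with central curvature

Since $\theta'\in\mathcal T_n'$, there are $b_j\in B$ such that $\nabla_j=p\circ\delta_j+b_j$ induces on $B$ a $Z$-linear combination of $\delta_1',\dots,\delta_n'$. Put $\nabla_X=\sum X_j\nabla_j$. Then, for some matrix $\varphi\in M_n(Z)$,
$$[\nabla_X,R_a]=R_{\delta_X(a)},\qquad [\nabla_X,V_k]=2\pi i\,(\varphi X\cdot k)\,V_k . \tag{2}$$
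In particular, $[\nabla_X,z]=\delta_X(z)$ for $z\in Z$.

The curvature
$$\Omega(X,X')=\frac1{2\pi i}[\nabla_X,\nabla_{X'}]$$
commutes with $R_A$, so it lies in $B$. By (2) and the Jacobi identity, $[\Omega,V_k]\in ZV_k$. Thus $V_k^{-1}\Omega V_k-\Omega$ is central. By (1) it is killed by $P'$, so it is zero. Therefore $\Omega(X,X')\in Z$.

### Step 2. Parallel transport

For $z\in Z$, put $\mu_X(z)=\int_0^1\alpha_{tX}(z)\,dt$. We apply $\mu_X$ and $\tau$ to vectors and matrices entrywise.

**Lemma 1.** *For each $X\in\mathbb R^n$ there is an invertible operator $T$ on $E$ such that, for all $a\in A$, $k\in\mathbb Z^n$ and $X'\in\mathbb R^n$,*
$$TR_aT^{-1}=R_{\alpha_X(a)},\tag{3}$$
$$TV_kT^{-1}=e\big(\mu_X(\varphi X)\cdot k\big)V_k,\tag{4}$$
$$T\nabla_{X'}T^{-1}=\nabla_{X'}+2\pi i\,\mu_X\big(\Omega(X,X')\big).\tag{5}$$

*Proof.* Extend $\nabla_X$ to $A^d$ by letting it act as $(1-p)\circ\delta_X$ on $(1-p)A^d$. The extension commutes with $p$. It satisfies the same Leibniz rule as $\delta_X$, so it equals $\delta_X+c$ for some $c\in M_d(A)$.

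The linear equation
$$u'(t)=u(t)\,\alpha_{tX}(c),\qquad u(0)=1,$$
has a unique solution in the Banach algebra completion of $M_d(A)$ for each norm $\|\cdot\|_s$, and that solution is invertible. By uniqueness the solutions agree, so $u$ and $u^{-1}$ are smooth paths in $M_d(A)$.

Define $T_tf=u(t)\alpha_{tX}(f)$ for $f\in A^d$. These invertible operators are bounded in each norm, locally uniformly in $t$, and $\frac d{dt}T_tf=T_t\nabla_Xf$. So for every continuous operator $L$ the product rule gives, on each vector,
$$\frac d{dt}\,T_tLT_t^{-1}=T_t[\nabla_X,L]T_t^{-1}. \tag{6}$$
Taking $L=p$ shows that $T_t$ commutes with $p$. Let $T$ be the restriction of $T_1$ to $E$.

We have $T_t(fa)=T_t(f)\alpha_{tX}(a)$. This gives (3), and also $T_tzT_t^{-1}=\alpha_{tX}(z)$ for $z\in Z$.

Every element of $B$ acts on $E$ by a matrix over $A$, so (6) applies on $E$ to both $\nabla_{X'}$ and $V_k$. For $L=\nabla_{X'}$, integration gives (5). For $L=V_k$, equations (2) and (6) show that
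$$e\Big(-\int_0^t\alpha_{sX}(\varphi X)\cdot k\,ds\Big)\,T_tV_kT_t^{-1}$$
is constant in $t$. This gives (4). ∎

### Step 3. Recognising lattice points

**Lemma 2.** *Let $w\in B$ be invertible and let $Y\in Z^n$. Suppose that $wV_kw^{-1}=e(Y\cdot k)V_k$ for all $k\in\mathbb Z^n$. Then $Y$ is a constant real vector, and $w=e(h)V_y$ for some $h\in Z$ and some $y$ with $(Y,y)\in\Lambda_{\theta'}$.*

*Proof.* For all $y,k\in\mathbb Z^n$,
$$V_k^{-1}(wV_y^{-1})V_k=e\big((Y+\theta'y)\cdot k\big)\,wV_y^{-1}. \tag{7}$$
View the centre of $B$ as the smooth functions on a torus, and put $w_y=P'(wV_y^{-1})$. Applying $P'$ to (7) shows that $Y+\theta'y\in\mathbb Z^n$ at every point where $w_y\ne0$.

The functions $w_y$ have no common zero: expanding $w^{-1}=\sum c_yV_y^{-1}$ gives $1=\sum c_yw_y$, with uniform convergence. So $Y$ is a continuous map from a connected torus into the countable set $\mathbb Z^n+\theta'\mathbb Z^n$. It is therefore constant and real.

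Choose $y$ with $Y+\theta'y\in\mathbb Z^n$. By (7), $wV_y^{-1}$ is central. By (Z2), it equals $e(h)V_{y_0}$ with $\theta'y_0\in\mathbb Z^n$. Replace $y$ by $y+y_0$, and absorb the resulting scalar into $e(h)$. ∎

### Step 4. The isometry

Let $(X,x)\in\Lambda_\theta$, and let $T$ be the transport along $X$ from Lemma 1. Since $\alpha_X=\operatorname{Ad}U_x$, equation (3) shows that $w=R_{U_x}T$ commutes with $R_A$. Thus $w$ is an invertible element of $B$. By (4), Lemma 2 applies with $Y=\mu_X(\varphi X)$, and gives
$$T=e(h)\,V_y\,R_{U_{-x}},\qquad (Y,y)\in\Lambda_{\theta'}. \tag{8}$$
Choose such a $y$ for each $(X,x)$, and define
$$G:\Lambda_\theta\to\Lambda_{\theta'},\qquad G(X,x)=(Y,y).$$
Put $F=\tau(\varphi)\in M_n(\mathbb C)$. Since $Y$ is constant,
$$Y=\tau(Y)=FX. \tag{9}$$

Now compute $\frac1{2\pi i}[\nabla_{X'},T]T^{-1}$ in two ways, once from (2) and (8), and once from (5):
$$\delta_{X'}(h)+\varphi X'\cdot y-X'\cdot x=\mu_X\big(\Omega(X',X)\big).$$
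Applying $\tau$ gives
$$FX'\cdot y-X'\cdot x=\tau\big(\Omega(X',X)\big). \tag{10}$$
Take a second point $(X',x')\in\Lambda_\theta$, with image $(Y',y')$. Add (10) to the same equation with the two points exchanged. Since $\Omega$ is skew-symmetric, the right sides cancel, and by (9)
$$Y'\cdot y+Y\cdot y'=X'\cdot x+X\cdot x'.$$
Thus $G$ preserves the bilinear form.

### Step 5. Conclusion

The map $g=S_{\theta'}^{-1}GS_\theta:\mathbb Z^{2n}\to\mathbb Z^{2n}$ also preserves the form. The images of the standard basis vectors have an invertible Gram matrix, so they span $\mathbb R^{2n}$. Each vector $g(\xi+\xi')-g(\xi)-g(\xi')$ is orthogonal to all of them, and hence zero. So $g$ is additive, and $g\in\mathrm O(n,n|\mathbb Z)$.

Extend $G$ linearly to $\mathbb R^{2n}$. By (9), $F$ is real and
$$G=\begin{pmatrix}F&0\\ *&F'\end{pmatrix}.$$
Since $G$ is an isometry, $F^tF'=I$. Therefore $\det g=\det G=1$. Also $G$ maps $0\oplus\mathbb R^n$ onto itself, which says that $g\Gamma_\theta=\Gamma_{\theta'}$. Hence $\theta'=g\theta$ with $g\in\mathrm{SO}(n,n|\mathbb Z)$. ∎

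**Remark.** The hypothesis $\theta'\in\mathcal T_n'$ was used only to obtain (2). A complete Morita equivalence has such a connection by definition, so the argument also reproves Schwarz's theorem for all $\theta$.

## 5. The same orbit implies Morita equivalence

This direction is Li's theorem [L], and holds for all $\theta\in\mathcal T_n$.

We use two kinds of integral isometry. The first, $\sigma$, exchanges the coordinates $m_1$ and $x_1$. The second is $\rho_Q(m,x)=(Qm,Q^{-t}x)$, where $Q\in\mathrm{GL}_n(\mathbb Z)$ and $Q^{-t}$ is the inverse transpose. We have $\rho_Q\Gamma_\theta=\Gamma_{Q\theta Q^t}$. A change of generators shows that $A_{\theta'}\cong A_\theta$ whenever $\theta'-Q\theta Q^t$ is integral.

For $0\ne v\in\mathbb R^n$ and $\eta\in\mathcal T_n$, put
$$K(v,\eta)=\{(\eta x+sv,\,x): s\in\mathbb R,\ x\in\mathbb R^n,\ v\cdot x=0\}.$$
Specifying this subspace amounts to specifying the line $\mathbb Rv$ and the restriction of the form $\eta$ to $v^\perp$. Direct calculation gives the following.

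- **(i)** $K(v,\eta)=K(v',\eta')$ exactly when $v'$ is a nonzero multiple of $v$ and $\eta'=\eta+vc^t-cv^t$ for some $c\in\mathbb R^n$.
- **(ii)** $\rho_QK(v,\eta)=K(Qv,Q\eta Q^t)$.
- **(iii)** $\sigma\Gamma_\theta=K(v_\theta,\eta_\theta)$, where $v_\theta=e_1+\theta e_1$ and $\eta_\theta$ is $\theta$ with its first row and column set to zero. Every $K(v,\eta)$ with $v_1\neq0$ has this form: scale $v$ so that $v_1=1$, and take $c=\eta e_1$ in (i).

**Lemma 3.** *If $\rho_Q\sigma\Gamma_\theta=\sigma\Gamma_{\theta'}$, then $A_\theta$ and $A_{\theta'}$ are Morita equivalent.*

*Proof.* Let $\mathcal C(v,\eta)$ be the algebra of series $\sum_{k\in\mathbb Z^n}f_kW_k$, where $f_k\in C^\infty(\mathbb R)$ and, for each $m\geq 0$, the numbers $\sup|f_k^{(m)}|$ are finite and decrease rapidly in $k$. The relations are
$$W_kW_l=e(k\cdot\eta l/2)W_{k+l},\qquad W_kf(t)=f(t+v\cdot k)W_k .$$
Let $J$ be the two-sided ideal generated by $C_c^\infty(\mathbb R)$.

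The changes of $(v,\eta)$ in (i) and (ii) are realised by rescaling $t$ and by the changes of generators
$$W_k\mapsto e\big((c\cdot k)(t+v\cdot k/2)\big)W_k,\qquad W_k\mapsto W_{Q^tk}.$$
These preserve the decay condition and $J$. So $\mathcal C(v_\theta,\eta_\theta)\cong\mathcal C(v_{\theta'},\eta_{\theta'})$ by an isomorphism preserving $J$.

If idempotents $q,q'$ of an algebra $\mathcal C$ generate the same ideal, then $q\mathcal Cq'$ and $q'\mathcal Cq$ form a surjective Morita context, so $q\mathcal Cq$ and $q'\mathcal Cq'$ are Morita equivalent. It therefore suffices to find, for each $\theta$, an idempotent $q\in\mathcal C=\mathcal C(v_\theta,\eta_\theta)$ that generates $J$ and satisfies $q\mathcal Cq\cong A_\theta$.

Write $v=v_\theta$. The element $W=W_{e_1}$ commutes with every $W_k$ and shifts $t$ by $1$. Send $U_1\mapsto e(t)$, and $U_k\mapsto W_k$ for $k_1=0$. This identifies $A_\theta$ with the subalgebra of series $\sum_{k_1=0}f_kW_k$ with $1$-periodic coefficients. This subalgebra commutes with $W$.

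Choose $\chi\in C_c^\infty(\mathbb R)$ with $\sum_j\chi(t+j)^2=1$. Define linear maps $\iota:A_\theta\to\mathcal C$ and $\kappa:\mathcal C\to A_\theta$ by
$$\iota(fW_k)=\sum_{j\in\mathbb Z}\chi(t)f(t)\chi(t+j+v\cdot k)\,W_{k+je_1},$$
$$\kappa(fW_k)=\sum_{j\in\mathbb Z}\chi(t+j)f(t+j)\chi(t+j+v\cdot k)\,W_{k-k_1e_1}.$$
In the first sum only those $j$ within a fixed distance of $-v\cdot k$ contribute. In the second, boundedly many $j$ contribute at each $t$. So both maps extend continuously to all series. Also $\kappa(1)=1$. The map $\iota$ is injective, because the integer translates of $\chi$ have no common zero.

In terms of the formal sum $\Pi=\sum_jW^j$, which satisfies $W\Pi=\Pi$, the definitions read
$$\iota(a)=\chi a\Pi\chi,\qquad \Pi\chi\, \xi\,\chi\Pi=\kappa(\xi)\Pi .$$
Hence
$$\iota(a)\,\xi\,\iota(b)=\iota\big(a\,\kappa(\xi)\,b\big)\qquad(a,b\in A_\theta,\ \xi\in\mathcal C).$$
For monomials $fW_k$ this is a calculation with finite sums, because of the outer factors $\chi$. The general case follows by continuity.

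Taking $\xi=1$ shows that $\iota$ is multiplicative, so $q=\iota(1)$ is an idempotent. Taking $a=b=1$ then gives $q\mathcal Cq=\iota(A_\theta)\cong A_\theta$.

Finally, $q=\sum_j\chi W^j\chi$ is a finite sum, so $q\in J$. If $f\in C_c^\infty(\mathbb R)$ has support of diameter less than $1$, choose another such function $\psi$ with $f\psi=f$. Then
$$f=f\Pi\psi=(f\Pi\chi)\,q\,(\chi\Pi\psi)\in\mathcal Cq\,\mathcal C .$$
By a partition of unity, $q$ generates $J$. ∎

*Proof of the "if" half.* Let $g\in\mathrm O(n,n|\mathbb Z)$ satisfy $g\Gamma_\theta=\Gamma_{\theta'}$. Put $M=\mathbb R^n\oplus0$ and $N=g^{-1}M$. Then $N=N^\perp$, the space $N$ is spanned by integer vectors, and $N\cap\Gamma_\theta=0$. We use descending induction on $\dim(M\cap N)$.

If $N=M$, then $g_{21}=0$ and $g_{22}=g_{11}^{-t}$. So $\theta'-g_{11}\theta g_{11}^t$ is integral, and $A_{\theta'}\cong A_\theta$.

Otherwise, take an integer vector $(m,x)\in N$ with $x\ne0$, and choose $Q$ with $Q^{-t}x\in\mathbb Ze_1$. Since $N$ is isotropic, every $(m',x')$ in $(M\cap N)+\mathbb R(m,x)$ satisfies $x'\in\mathbb Rx$ and $m'\cdot x=0$. So $\sigma\rho_Q$ maps this subspace into $M$, and
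$$\dim(M\cap\sigma\rho_QN)>\dim(M\cap N). \tag{11}$$
Replacing $(\theta,g)$ by $(Q\theta Q^t,g\rho_Q^{-1})$, we may thus assume that $\dim(M\cap\sigma N)>\dim(M\cap N)$.

The vector $(v_\theta,0)$ lies in $\sigma\Gamma_\theta$, so it does not lie in $\sigma N=(\sigma N)^\perp$. Hence $\sigma N$ contains an integer vector $(m,x)$ with $v_\theta\cdot x\ne0$. Choose a new $Q$ with $Q^{-t}x\in\mathbb Ze_1$, and put $\gamma=\sigma\rho_Q\sigma$. Applying (11) to $\sigma N$ gives $\dim(M\cap\gamma N)>\dim(M\cap N)$.

Since $Qv_\theta\cdot Q^{-t}x=v_\theta\cdot x\ne0$, we have $(Qv_\theta)_1\ne0$. By (ii) and (iii), $\gamma\Gamma_\theta=\Gamma_{\theta''}$ for some $\theta''$. Lemma 3 shows that $A_\theta$ is Morita equivalent to $A_{\theta''}$. The induction hypothesis, applied to $g\gamma^{-1}$, shows that $A_{\theta''}$ is Morita equivalent to $A_{\theta'}$. This completes the proof of the theorem. ∎

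## Appendix. The set $\mathcal T_n'$

The following facts from [EL, §4] explain the word "generic". They too need no automatic continuity theorem. The division of Fourier coefficients below is the standard one; compare [BEJ]. Put $\varepsilon(x)=\max_j|e(x\cdot\theta e_j)-1|$.

**Proposition.** *We have $\theta\in\mathcal T_n'$ if and only if there is a constant $C$ with $\varepsilon(x)\ge(1+|x|)^{-C}$ for all $x\in\mathbb Z^n\setminus H$. This holds for almost every $\theta$.*

*Proof.* Assume the bound. The operator $\Delta_ja=U_j^{-1}aU_j-a$ multiplies $U_x$ by $e(x\cdot\theta e_j)-1$. Dividing each Fourier coefficient by the largest of these $n$ multipliers shows that $\ker P=\sum_j\Delta_jA_\theta$.

Let $\delta$ be any derivation, and put $c_j=U_j^{-1}\delta(U_j)$. The commutation relations give $\Delta_ic_j=\Delta_jc_i$. The same division therefore produces $a\in A_\theta$ with $c_j-\Delta_ja\in Z$ for all $j$. After subtracting $[a,\cdot\,]$ and a combination $\sum z_j\delta_j$, we may assume that $\delta$ kills every $U_x$.

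On $Z=C^\infty(\mathbb T^r)$, the derivation $\delta$ is then a vector field killing all characters, so it is zero. Also $\delta$ commutes with each $\Delta_j$, so it preserves $\ker P$. Hence $P\delta=0$. It follows that $P(\delta(b)U_x)=P\delta(bU_x)=0$ for all $b$ and $x$, so $\delta=0$. Thus $\theta\in\mathcal T_n'$.

If the bound fails for every $C$, choose distinct $x_m\notin H$ with $\varepsilon(x_m)\le(1+|x_m|)^{-m}$. Since
$$\|[U_x,b]\|_s\le n\,\varepsilon(x)(1+|x|)^s\|b\|_{s+1},$$
the series $\sum_m[U_{x_m},\cdot\,]$ defines a derivation, which $\pi_A$ kills. It is not inner, because an implementing element would have coefficient $1$ at every $x_m$. So $\theta\notin\mathcal T_n'$.

Finally, take the entries of $\theta$ above the diagonal to be independent and uniform modulo $1$. For each $x\ne0$, some coordinate of $\theta x$ is uniform modulo $1$. By Borel–Cantelli, almost surely $\varepsilon(x)\ge(1+|x|)^{-n-1}$ for all but finitely many $x$. Enlarging the exponent covers the exceptions outside $H$. ∎
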